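\documentclass{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}

\title{The error threshold of approximate string matching for random words over a large alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random pattern of length $n$ over $q$ letters is sought, with at most $\alpha n$ edit errors, at a given
position of a random text. The probability of a match passes from $0$ to $1$ at a critical level $\alpha_q$,
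which has been conjectured to behave like $1-1/\sqrt q$. We prove that
$\alpha_q=1-1/\sqrt q+O(q^{-5/4+o(1)})$. Thus the conjectured constant is correct, and there is no term of
order $1/q$. Below the threshold, we find the exponential rate of the matching probability for large $q$.
The corresponding upper bound on this probability holds for every fixed text.
\\
{\bf AMS 2020 Subject Classification.} Primary: 60C05. Secondary: 60F10, 60K35, 68W32.
\end{abstract}

\section{Introduction and results}

Let a pattern $P_1P_2\cdots$ and a text $T_1T_2\cdots$ consist of independent letters, uniform on an alphabet
of size $q$. The edit distance $\ed$ between two words is the least number of insertions, deletions and
substitutions turning one into the other. Set
$$
D_n=\min_{u\geq0}\ \ed(P_1\cdots P_n,\,T_1\cdots T_u),\qquad f(n,k)=\pp(D_n\leq k).
$$
Then $f(n,k)$ is the probability that the pattern occurs with at most $k$ errors at a given position of the
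text. The minimum is attained at some $u\leq2n$. Reversing both words shows that $D_n$ has the law of an entry
in the last row of Sellers' dynamic programming table \cite{Sel}, beyond its first $2n$ columns. These
quantities govern the average cost of many search algorithms, and the range of $k$ in which a match is
significant (see \cite{CL,KM,BN} and the survey \cite{Na}).

The limit $\alpha_q=\lim_{n\to\infty}\ee D_n/n$ exists. By bounded differences, $f(n,\alpha n)$ tends to $0$
exponentially fast if $\alpha<\alpha_q$, and tends to $1$ if $\alpha>\alpha_q$. Accordingly, $\alpha_q$ is known
as the maximum error level. The classical bounds are
\begin{equation}\label{eq:old}
1-\frac e{\sqrt q}\leq\alpha_q\leq1-\frac1q .
\end{equation}
The first is due to Baeza-Yates and Navarro \cite{BN}, and the second is obtained by using substitutions only.
The conjectured value is $1-1/\sqrt q$, while a fit to simulations gave $1-1.09/\sqrt q$; see \cite{Na}.
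Our main result proves the conjecture in the large alphabet limit, to second order.

\begin{theo}\label{theo:main}
There is an absolute constant $C$ such that, for all large $q$,
$$
\Big|\alpha_q-\Big(1-\frac1{\sqrt q}\Big)\Big|\leq\frac{(\log q)^C}{q^{5/4}} .
$$
\end{theo}

The estimates \eqref{eq:McD} and \eqref{eq:rate} below are uniform in $q$, so the two limits may also be taken
together.

\begin{corol}\label{corol}
If $n$ and $q$ tend to infinity with $q=o(n/\log^2n)$, then $\sqrt q\,(n-D_n)/n\to1$ in probability.
\end{corol}

In the algorithm of Chang and Lampe \cite{CL}, a full column of the table is split into $n-D_n+1$ runs, some
possibly empty. Corollary~\ref{corol} says that their average length is asymptotic to $\sqrt q$.

Below the threshold, the analysis of algorithms relies on bounds of the form $f(n,\alpha n)\leq\gamma^n$.
Our second result identifies the best $\gamma$ for large alphabets. For $x>1$, let
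$$
J(x)=2x\arcosh x-2\sqrt{x^2-1}.
$$

\begin{theo}\label{theo:LD}
Fix $x>1$ and let $\alpha=1-x/\sqrt q$. There is a constant $C$ such that, for all large $q$, the following
limit exists and
\begin{equation}\label{eq:LD1}
\Big|\lim_{n\to\infty}\frac1n\log f(n,\alpha n)+\frac{J(x)}{\sqrt q}\Big|\leq\frac{(\log q)^C}q .
\end{equation}
Moreover, if $\pp_T$ refers to a random pattern and a deterministic text $T$, then
\begin{equation}\label{eq:LD2}
\limsup_{n\to\infty}\frac1n\log\sup_T\pp_T(D_n\leq\alpha n)\leq-\frac{J(x)}{\sqrt q}+\frac{(\log q)^C}q .
\end{equation}
\end{theo}

We now compare these statements with earlier work and outline the proofs.

The closest result is that of Kiwi, Loebl and Matou\v sek \cite{KLM}. They proved the conjecture of Sankoff and
Mainville that the longest common subsequence constant is asymptotic to $2/\sqrt q$. This allows one to replace
$e$ by $2+o(1)$ in \eqref{eq:old}. Their block method could presumably be adapted to give the leading term of
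Theorem~\ref{theo:main}, although we have not found this in the literature. For the edit distance between two
random words of {\it equal} length, see Bilardi and Schimd \cite{BS} and Rosenfeld \cite{Ro}. That problem has a
different scale: its constant is conjectured in \cite{BS} to be $1-\Theta(1/q)$. Up to scaling, $J$ is the upper
tail rate function for increasing sequences of Poisson points \cite{Se2}.

We write $n-D_n$ as a last passage time for the dependent array $\ind\{P_i=T_j\}$, and compare it with a solvable
model, keeping track of the alphabet size in the error. Comparisons of this kind were made by strong approximation
in \cite{BM} for independent weights, and in \cite{BH} for the letter indicators of a word over a growing alphabet.
Our array is too sparse for a Gaussian approximation. We use instead Lindeberg's replacement method (applied to last
passage percolation in \cite{Su}), one row at a time. The solvable model is that of Sepp\"al\"ainen and Johansson
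\cite{Se1,Jo}. Its stationary version is known (see \cite{Se1,CG}). The use of stationary boundaries to compute
exponential moments is in the spirit of \cite{EJS}.

Two estimates make the comparison work. First, if the stationary boundary, which is a random walk, is added to an
{\it arbitrary} function, then the sum has few near maximisers (Lemma~\ref{lem:cover}). This spares us any study of
optimal alignments of words, and gives an error $q^{-1+o(1)}$ per row. Second, the main part of this error, caused by
repeated letters of the text, cancels on average (Proposition~\ref{prop:cancel}).

Theorem~\ref{theo:main} is proved in Section~\ref{sec:main} and Theorem~\ref{theo:LD} in Section~\ref{sec:LD}.
Section~\ref{sec:rem} discusses what remains open.

\section{Proof of Theorem \ref{theo:main}}\label{sec:main}

Throughout, $p=1/q$, $\ell=\log q$, and intervals are intervals of integers. The letter $K$ stands for $\ell^C$,
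where the constant $C$ may change from line to line. An event is {\it negligible} if its probability is
$O(q^{-50})$. Whenever we discard such an event, the variable being integrated is $O(q^{10})$.

\step{Reduction to one length}
Let $Y_n(u)=n-\ed(P_1\cdots P_n,T_1\cdots T_u)$ and $W_n=\max_uY_n(u)=n-D_n$. Then $Y_n(0)=0$ and
$Y_n(u)\leq2n-u$. Cutting an alignment after $P_n$ gives
\begin{equation}\label{eq:cut}
Y_{n+n'}(u)=\max_{0\leq v\leq u}\big(Y_n(v)+Y^{v}_{n'}(u-v)\big),
\end{equation}
where $Y^v$ is built from $P_{n+1}P_{n+2}\cdots$ and $T_{v+1}T_{v+2}\cdots$. For fixed $v$, the two terms are
independent. Hence, for $\theta>0$, the sequence $A_n=\max_u\ee e^{\theta Y_n(u)}$ is supermultiplicative and
$\bar A_n=\sum_{u}\ee e^{\theta Y_n(u)}$ is submultiplicative. Also
$$
A_n\leq\ee e^{\theta W_n}\leq\bar A_n\leq(2n+1+1/\theta)A_n .
$$
So $\Lambda(\theta)=\lim_nn^{-1}\log\ee e^{\theta W_n}$ exists, and for every $n$,
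\begin{equation}\label{eq:block}
\big|\Lambda(\theta)-n^{-1}\log\ee e^{\theta W_n}\big|\leq n^{-1}\log(2n+1+1/\theta).
\end{equation}
The variable $W_n$ depends on $3n$ letters, and changing one of them changes it by at most $1$. The inequalities of
Jensen and McDiarmid \cite{Mc} give, for all real $\theta$,
\begin{equation}\label{eq:McD}
0\leq\log\ee e^{\theta W_n}-\theta\,\ee W_n\leq3n\theta^2/8 .
\end{equation}
Thus every limit point of $\ee W_n/n$ is within $3\theta/8$ of $\Lambda(\theta)/\theta$, for every $\theta>0$. It
follows that $\alpha_q$ exists. Taking $\theta=n^{-1/2}$ gives an estimate of the type found in \cite{Al}:
\begin{equation}\label{eq:rate}
\big|\ee W_n/n-(1-\alpha_q)\big|\leq Cn^{-1/2}\log n\qquad(n\geq2),
\end{equation}
with $C$ independent of $q$. From now on $q$ is large, and we work with the length $m=q^3$.

\step{Combinatorics}
Let $\ep_{i,j}=\ind\{P_i=T_j\}$ and $\ep_i=(\ep_{i,j})_{j\geq1}$. The recursion for the edit distance reads
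$$
Y_i(u)=\max\{Y_{i-1}(u),\ Y_{i-1}(u-1)+\ep_{i,u},\ Y_i(u-1)-1\},\qquad Y_0(u)=-u .
$$
So $W_m$ is the best score of a path from $(0,0)$ to row $m$. A vertical step scores $0$, a diagonal step into
$(i,u)$ scores $\ep_{i,u}$, and a horizontal step (an {\it insertion}) scores $-1$.

A {\it profile} is a function $F:[0,d]\to\mathbb Z$ with $d\leq2m$, extended by $-\infty$. It is {\it tame} if
$F(u+1)\geq F(u)-1$ for $0\leq u<d$. For a row $\omega=(\omega_j)_{j\geq1}$ of zeros and ones, and $d<2m$, define
two profiles on $[0,d+1]$ by
$$
R_\omega F(u)=\max\{F(u),F(u-1)+\omega_u\},\qquad
R^*_\omega F(u)=\max_{0\leq j\leq u}\{R_\omega F(j)-(u-j)\}.
$$
The profile $R^*_\omega F$ is tame. If $F$ is tame then so is $R_0F$, and therefore
\begin{equation}\label{eq:order}
R_0F\leq R_\omega F\leq R^*_\omega F\leq R_0F+1 .
\end{equation}
Let $F_0(u)=-u$ on $[0,m]$ and $F_i=R^*_{\ep_i}F_{i-1}$ for $1\leq i\leq m$. An optimal path has nonnegative
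score. It thus has at most $m$ insertions and stays in the region $u\leq m+i$. Hence
$$
W_m=\max F_m .
$$

\step{The stationary walk}
Let $b,\beta\in(0,1)$ satisfy
\begin{equation}\label{eq:par}
b\beta=p\,(1-b+b\beta).
\end{equation}
Take independent variables $\xi_v,\zeta_v$, $v\geq1$, with $\xi_v$ Bernoulli$(b)$ and
$\pp(\zeta_v=k)=(1-\beta)\beta^k$ for $k\geq0$. Put
$$
B(u)=\sum_{v=1}^u(\zeta_v-\xi_v).
$$
The symbol $\eta$ always denotes a row of independent Bernoulli$(p)$ variables. The walk, the rows $\eta$ and the two
words are independent. For a profile $F$, set
$$
M(F)=\max_u\,(F(u)+B(u)),\qquad S_g(F)=\{u:F(u)+B(u)\geq M(F)-g\}.
$$
The following is the known stationarity property, with a proof for completeness.

\begin{lemma}\label{lem:burke}
Let $B'(u)=\max\{B(u),B(u+1)+\eta_{u+1}\}$. Then $B'-B'(0)$ has the law of $B$. For each $u$, the variable
$B'(u)-B(u)$ has the law of $\zeta_1$ and is independent of the increments of $B'$ to the right of $u$.
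\end{lemma}

\pf Let $X_v=\zeta_v-\xi_v$, $\zeta'_v=(X_v+\eta_v)^+$ and $\xi'_v=\zeta'_v-X_v\in\{0,1\}$. With $c=1-b+b\beta$, we
have $\pp(X_v=-1)=b(1-\beta)$ and $\pp(X_v=k)=c(1-\beta)\beta^k$ for $k\geq0$. The pair $(\xi'_v,\zeta'_v)$ equals
$(0,k)$ with probability $(1-p)\pp(X_v=k)$, equals $(1,0)$ with probability $\pp(X_v=-1)$, and equals $(1,k)$,
$k\geq1$, with probability $p\,\pp(X_v=k-1)$. By \eqref{eq:par}, $pc=b\beta$ and $(1-p)c=1-b$. So these independent
pairs have the law of $(\xi_1,\zeta_1)$. It remains to note that $B'(u)-B(u)=\zeta'_{u+1}$ and
$B'(v)-B'(v-1)=\zeta'_{v+1}-\xi'_v$. \qed

Since $M(R_\eta F)=\max(F+B')$, we get, with $\zeta$ an independent copy of $\zeta_1$,
\begin{equation}\label{eq:exact}
M(R_\eta F)\stackrel{\mathcal L}{=}M(F)+\zeta .
\end{equation}
For Theorem~\ref{theo:main} we take $b=\sqrt p$ and $\beta=b/(1+b)$. Then \eqref{eq:par} holds, $B$ is centered and
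$\ee\zeta=\sqrt p$. This is the origin of the constant $1/\sqrt q$.

\step{Near maximisers}
In view of Section~\ref{sec:LD}, this step is carried out with a parameter $\theta\geq0$ in a fixed bounded set. We
assume that $\ee e^{\theta B(1)}=1$ and that $b$ and $\beta$ are within constant factors of $q^{-1/2}$. Let
$$
\Phi(F)=\ee e^{\theta M(F)},\qquad d\qq_F=\Phi(F)^{-1}e^{\theta M(F)}d\pp,\qquad d\pp_v=e^{\theta B(v)}d\pp .
$$
Only $\theta=0$, for which $\qq_F=\pp_v=\pp$, is needed in this section. If $u^*$ is the leftmost maximiser of
$F+B$, then for every event $E$,
\begin{equation}\label{eq:mix}
\qq_F(E)=\sum_{v=0}^dc_v\,\pp_v(E,\ u^*=v),\qquad c_v=e^{\theta F(v)}/\Phi(F)\leq1 .
\end{equation}
Under $\pp_v$, the $\xi$'s and $\zeta$'s are still independent Bernoulli and geometric variables. Their parameters
are of order $q^{-1/2}$, and are constant on $[1,v]$ and on $(v,\infty)$.

Let $L_0=\lceil\ell^2\sqrt q\rceil$. A set is {\it thin} if it is covered by $2\lceil\ell\rceil$ intervals of $L_0$
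integers. A thin set has at most $3\ell^3\sqrt q$ elements.

\begin{lemma}\label{lem:cover}
Uniformly in the profile $F$, the set $S_2(F)$ is thin outside a $\qq_F$-negligible event. Moreover, for
$L_0\leq L\leq m$,
$$
\qq_F\big({\rm diam}\,S_2(F)\geq2L\big)\leq C(\ell\sqrt q/L)^{1/2}.
$$
\end{lemma}

\pf Let $N$ be binomial with $L$ trials and success probability of order $q^{-1/2}$. Let $\mu=\ee N$ and
$w=C_1\sqrt{\mu\ell}$. By Bernstein's inequality, we can choose $C_1$ so that $\pp(|N-\mu|>w)\leq q^{-100}$. For
$|k-\mu|\leq2w$, the ratio $\pp(N=k+1)/\pp(N=k)$ is $1+O(w/\mu)$. So if $|k-\mu|\leq w$, the $\lfloor\mu/w\rfloor$
values on either side of $k$ have probabilities comparable to that of $k$. Consequently, for every $n_0$,
\begin{equation}\label{eq:hazard}
\pp(n_0\leq N\leq n_0+2)\leq\delta\,\pp(N\geq n_0)+q^{-100},\qquad\delta=C(\ell\sqrt q/L)^{1/2}\leq\tfrac12,
\end{equation}
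and the same holds with $-N$ in place of $N$.

Write $H=F+B$ and fix $v$. Let $t_0=v$, and let $t_{k+1}$ be the first $u\geq t_k+L$ with $H(u)\geq H(v)-2$, or
$\infty$ if there is none. We have $\{u^*=v,\,t_k=t\}=E_t\cap C_t$, where $E_t\subset\{t_k=t\}$ depends only on the
sites up to $t$, and
$$
C_t=\{H(u)\leq H(v)\mbox{ for all }u>t\}.
$$
Under $\pp_v$, generate $\xi_{t+1},\dots,\xi_{t+L}$ by ordering these $L$ sites uniformly at random and placing ones
at the first $N$ of them, with $N$ an independent binomial variable. Condition on everything except $N$. Increasing
$N$ by one does not increase $H$ anywhere, leaves it unchanged up to $t$, and lowers it by one on $[t+L,\infty)$.
Hence $C_t=\{N\geq n_0\}$ for some $n_0$, and $t_{k+1}=\infty$ if $t_k=t$ and $N\geq n_0+3$. Apply \eqref{eq:hazard}
and sum over $t$:
$$
\pp_v(u^*=v,\ t_{k+1}<\infty)\leq\delta\,\pp_v(u^*=v,\ t_k<\infty)+q^{-100}.
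$$
Now start the sequence at $t_0=u^*$. By \eqref{eq:mix} and induction, $\qq_F(t_k<\infty)\leq\delta^k+q^{-90}$. When
$t_k=\infty$, the part of $S_2(F)$ to the right of $u^*$ is covered by the intervals $[t_i,t_i+L)$ with $i<k$ and
$t_i<\infty$.

The left side is treated in the same way, with the sites $(t-L,t]$, $L\leq t\leq v$. There, increasing $N$ by one
raises $H(u)-H(v)$ by one for $u\leq t-L$. The constraint to the left of $t$ has the form $\{N\leq n_0\}$, and we use
\eqref{eq:hazard} for $-N$. The choice $k=1$ gives the second assertion. The choice $L=L_0$, $k=\lceil\ell\rceil$
gives the first. \qed

\step{Regular texts and walks}
For $U\subset[1,2m]$, let $T(U)=\{T_j:j\in U\}$, and let $\tau(U)=|U|-|T(U)|$ be the number of repetitions in $U$.
It is nondecreasing in $U$. The text is {\it regular} if $\tau(U)\leq\ell^7$ for every thin $U$.

For a given thin $U$, revealing its letters one by one shows that $\tau(U)$ is dominated by a binomial variable of
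mean $p|U|^2\leq9\ell^6$. So $\tau(U)>\ell^7$ with probability at most $2^{-\ell^7}$. There are $e^{O(\ell^2)}$
choices for the covering intervals, so the irregular texts form a negligible event.

The walk is {\it regular} if the sum of the $\zeta_v$ over any $L_0$ consecutive sites of $[1,3m]$ is at most
$\ell^3$. The exponential of such a sum has expectation $e^{O(\ell^2)}$ under each $\pp_v$. By \eqref{eq:mix},
irregularity of the walk is $\qq_F$-negligible. For $U\subset[0,2m]$, define
$$
Z(U)=\{j\geq1:\ B(u)-B(j)\geq u-j\mbox{ for some }u\in U,\ u>j\}.
$$
If the walk is regular, such a pair satisfies $u-j\leq\ell^3\lceil(u-j)/L_0\rceil$, hence $u-j\leq\ell^3$. Also
$\zeta_v\geq1$ for some $v\in(j,u]$. For thin $U$, at most $K$ sites $v$ within distance $\ell^3$ of $U$ have
$\zeta_v\geq1$. Therefore
\begin{equation}\label{eq:Z}
|Z(U)|\leq K\quad\mbox{if the walk is regular and $U$ is thin.}
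\end{equation}

\step{Insertions}
The first lemma of this step is deterministic.

\begin{lemma}\label{lem:ins}
Let $F$ be tame, and let $u$ be a maximiser of $R^*_\omega F+B$ with $R^*_\omega F(u)>R_\omega F(u)$. Then
$u\in S_1(R_0F)$, and there is $1\leq j<u$ with $\omega_j=1$ and $B(u)-B(j)\geq u-j$. The last inequality is strict
if $M(R^*_\omega F)>M(R_\omega F)$.

In particular, if $U\supset S_1(R_0F)$ and $\omega$ vanishes on $Z(U)$, then $R^*_\omega F+B$ and $R_\omega F+B$ have
the same maximum and the same maximisers.
\end{lemma}

\pf By \eqref{eq:order}, $u\in S_1(R_0F)$. Choose $j<u$ with $R^*_\omega F(u)=R_\omega F(j)-(u-j)$. Since $R_0F$ is
tame, $R_0F(j)-(u-j)\leq R_0F(u)<R^*_\omega F(u)$. Thus $R_\omega F(j)>R_0F(j)$, which forces $j\geq1$ and
$\omega_j=1$. Finally,
$$
M(R^*_\omega F)=R_\omega F(j)-(u-j)+B(u)\leq M(R_\omega F)+B(u)-B(j)-(u-j).
$$
The remaining assertions follow from $R_\omega F\leq R^*_\omega F$. \qed

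For the rest of this section, $\theta=0$ and $b=\sqrt p$.

\begin{lemma}\label{lem:ins2}
Fix a text and a tame profile $F$. Let $\ep_j=\ind\{T_j=a\}$, where $a$ is a uniform letter independent of $B$. Then
$$
0\leq\ee\big[M(R^*_\ep F)-M(R_\ep F)\big]\leq Kq^{-3/2}.
$$
\end{lemma}

\pf Write $S_g=S_g(R_0F)$, and say that $v$ is near $S_g$ if it is within distance $\ell^3$ of it. The difference is
$0$ or $1$. Suppose that it is $1$ and that the walk is regular. By Lemma~\ref{lem:ins}, $\ep$ has a one in $Z(S_1)$,
and $\zeta_v\geq2$ for some $v\leq2m$ near $S_1$. Given the walk, the first of these events has probability at most
$p|Z(S_1)|$. By Lemma~\ref{lem:cover} and \eqref{eq:Z}, it suffices to prove that
\begin{equation}\label{eq:double}
\sum_{v\leq2m}\pp(\zeta_v\geq2,\ v\mbox{ near }S_1)\leq Kq^{-1/2}.
\end{equation}
For $v<v'\leq v+\sqrt q$, replace $(\zeta_v,\zeta_{v'})$ by $(\zeta_v-1,\zeta_{v'}+1)$. This map is injective and
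preserves probabilities, since the $\zeta$'s are geometric. It lowers $B$ by one on $[v,v')$ and changes it nowhere
else. So the old set $S_1$ is contained in the new set $S_2$, and
$$
\pp(\zeta_v\geq2,\ v\mbox{ near }S_1)\leq\pp(\zeta_v\geq1,\ \zeta_{v'}\geq1,\ v\mbox{ near }S_2).
$$
If the walk is regular and $S_2$ is thin, the event on the right occurs for at most $K$ pairs $(v,v')$. Summing over
all pairs gives \eqref{eq:double}. \qed

\step{Replacing one row}
For a profile $F$, let
$$
\Pi(F)=\{j\geq1:\ F(j-1)+B(j)=M(R_0F)\}\subset S_0(R_0F).
$$
Directly from the definition of $R_\omega$,
\begin{equation}\label{eq:hit}
M(R_\omega F)=M(R_0F)+\ind\{\omega_j=1\mbox{ for some }j\in\Pi(F)\}.
\end{equation}
Given the text, a fixed set $S$ contains a one of $\ep$ with probability $p|T(S)|$, and a one of $\eta$ with
probability $1-(1-p)^{|S|}$. To compare these, write $S_{<j}=S\cap[1,j)$ and set
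$$
\psi_j(S)=\ind\{j\in S\}\big(\ind\{T_j\in T(S_{<j})\}-p\,|T(S_{<j})|\big),\qquad\Psi(S)=\sum_{j=1}^{2m}\psi_j(S).
$$
We shall use two properties of these functions. First,
\begin{equation}\label{eq:center}
\ee\psi_j(S)=0\quad\mbox{if $T_j$ is independent of }\big(S,(T_k)_{k\neq j}\big).
\end{equation}
Second, if the text is regular, $V\subset[1,2m]$ is thin and $S^j\subset V$ for every $j$, then
\begin{equation}\label{eq:psi}
\sum_j|\psi_j(S^j)|\leq\tau(V)+p|V|^2\leq K .
\end{equation}
Now $\Psi(S)=\tau(S)-p\binom{|S|}2+O(p|S|\tau(S))$, while
$1-(1-p)^{|S|}=p|S|-p^2\binom{|S|}2+O(p^3|S|^3)$. For a regular text and a thin set $S$, this gives
$$
p|T(S)|-\big(1-(1-p)^{|S|}\big)=-p\,\Psi(S)+O(Kq^{-3/2}).
$$
The pair $(F_{i-1},T)$ is independent of $(P_i,B)$. Combining the last display with \eqref{eq:exact},
\eqref{eq:hit} and Lemmas~\ref{lem:cover} and~\ref{lem:ins2}, we obtain for $1\leq i\leq m$
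\begin{equation}\label{eq:onerow}
\ee M(F_i)-\ee M(F_{i-1})=\sqrt p-p\,\ee\Psi(\Pi(F_{i-1}))+O(Kq^{-3/2}).
\end{equation}

\step{Repeated letters}
The set $\Pi(F_{i-1})$ depends on the text, so \eqref{eq:center} does not apply to it. We show that this dependence
is weak.

\begin{prop}\label{prop:cancel}
For $1\leq i\leq m$, we have $|\ee\Psi(\Pi(F_{i-1}))|\leq Kq^{-1/4}$.
\end{prop}

\pf We make a second replacement, in the $q$ rows that precede row $i$.

{\it (a) The interpolation.} Take independent rows $\eta_1,\dots,\eta_i$. Let $B_i=B$ and
$$
B_{h-1}(u)=\max\{B_h(u),\ B_h(u+1)+\eta_{h,u+1}\}.
$$
Thus $B_h(u)$ is the best reward of a path from $(h,u)$ to row $i$ that has no insertions, collects the weights
$\eta$ on its diagonal steps, and receives the value of $B$ at its endpoint. By Lemma~\ref{lem:burke} and its proof,
$B_h-B_h(0)$ is a copy of $B$, with its own variables $\xi,\zeta$. It depends only on $B,\eta_{h+1},\dots,\eta_i$.

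For $h<i$, let $\Sigma_h(u)$ be the set of $j$ such that some optimal path from $(h,u)$ ends with the step
$(i-1,j-1)\to(i,j)$. For a profile $G$ on $[0,m+h]$, let $\Gamma_h(G)$ be the union of the sets $\Sigma_h(u)$ over
the maximisers $u$ of $G+B_h$. Splitting a path after its first step shows that
\begin{equation}\label{eq:DP}
\Gamma_{h-1}(G)=\Gamma_h(R_{\eta_h}G)\qquad(1\leq h<i).
\end{equation}
Put $a_h=\ee\Psi(\Gamma_h(F_h))$. By \eqref{eq:center}, $a_0=0$.

Both $\Gamma_{i-1}(F_{i-1})$ and $\Pi(F_{i-1})$ are contained in $S_1(R_0F_{i-1})$, and they coincide if $\eta_i$
vanishes on that set. When that set is thin, this fails with conditional probability at most $Kq^{-1/2}$. By
\eqref{eq:psi},
\begin{equation}\label{eq:last}
|\ee\Psi(\Pi(F_{i-1}))-a_{i-1}|\leq Kq^{-1/2}.
\end{equation}
We claim that for $\max(1,i-q)\leq h<i$ and $r=(i-h)/\sqrt q$,
\begin{equation}\label{eq:claim}
|a_h|\leq Kr^{-1/2},\qquad|a_h-a_{h-1}|\leq Kq^{-1}r^{-1/2}.
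\end{equation}
Summing from the index $\max(0,i-q)$ then gives
$$
|a_{i-1}|\leq Kq^{-1/4}+Kq^{-3/4}\sum_{s=1}^qs^{-1/2}\leq Kq^{-1/4},
$$
and the proposition follows from \eqref{eq:last}. We fix $h$ and prove \eqref{eq:claim}.

{\it (b) Erasing a column.} For a row $\omega$, let $\omega^j$ be the same row with its $j$th entry set to $0$. Let
$F^j_0=F_0$ and $F^j_k=R^*_{\ep^j_k}F^j_{k-1}$. These tame profiles do not involve $T_j$. A path has at most one
diagonal step into column $j$, so $F_k-1\leq F^j_k\leq F_k$. Also $F^j_k=F_k$ on $[0,j)$. Set
$$
\widetilde F=R_{\eta_h}F_{h-1},\qquad\widetilde F^j=R_{\eta^j_h}F^j_{h-1},
$$
$$
\Delta=\sum_j\big[\psi_j(\Gamma_h(F_h))-\psi_j(\Gamma_h(F^j_h))\big],\qquad
\widetilde\Delta=\sum_j\big[\psi_j(\Gamma_h(\widetilde F))-\psi_j(\Gamma_h(\widetilde F^j))\big].
$$
By \eqref{eq:center} and \eqref{eq:DP}, $a_h=\ee\Delta$ and $a_{h-1}=\ee\widetilde\Delta$.

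Until the end of the proof, $S_g$ and $Z$ are taken relative to $B_h$. Define
$$
G=R_0F_{h-1},\qquad U=S_2(G),\qquad V=\bigcup_{u\in U}\Sigma_h(u).
$$
The profiles $F_h,F^j_h,\widetilde F,\widetilde F^j$ all lie between $G-1$ and $G+1$. So, after adding $B_h$, they
have all their maximisers in $U$, and their sets $\Gamma_h$ are contained in $V$. Two of them that agree on $U$ have
the same maximisers, hence the same set $\Gamma_h$.

Let $\mathcal G$ be the event that the text and $B_h$ are regular and that $U$ and $V$ are thin. Its complement is
negligible. For $U$, this is Lemma~\ref{lem:cover}. For $V$, let $G'=R_{\eta_{i-1}}\cdots R_{\eta_{h+1}}G$, which is
independent of $B_{i-1}$. If $j\in V$, then the value of $G'+B_{i-1}$ at $j-1$ is within $2$ of its maximum, so
Lemma~\ref{lem:cover} applies again.

Let $\mathcal E$ be the event that some $j\in V$ satisfies $j\leq\max U$. Off $\mathcal E$, every term of $\Delta$
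and $\widetilde\Delta$ vanishes. Indeed, either $j\notin V$, or $j>\max U$ and erasing column $j$ changes nothing on
$U$. With \eqref{eq:psi}, we get
\begin{equation}\label{eq:Delta}
|\Delta|+|\widetilde\Delta|\leq K\ind_{\mathcal E}\quad\mbox{on }\mathcal G .
\end{equation}

{\it (c) Coupling the two rows.} Condition on $T$, $P_1,\dots,P_{h-1}$, the walk $B$ and
$\eta_{h+1},\dots,\eta_i$. This determines $U$, $Z(U)$, $\mathcal E$ and $\mathcal G$. It makes $\Delta$ a function
of $\ep_h$, and $\widetilde\Delta$ a function of $\eta_h$. Assume that $\mathcal G$ holds, and let
$U'=U\setminus\{0\}$.

Each of the two rows vanishes on $U'$ with probability at least $1-p|U'|$. At least $|U'|-2\tau(U')$ sites $u$ carry
a letter that occurs only once in $U'$. For such a site, each row has its only one in $U'$ at $u$ with probability at
least $p(1-p|U'|)$. So the restrictions of the two rows to $U'$ are at total variation distance at most
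$2p\tau(U')+p^2|U'|^2\leq K/q$. In view of \eqref{eq:Z}, we can couple the rows so that, with probability at least
$1-K/q$,
$$
\ep_h=\eta_h\mbox{ on }U'\qquad\mbox{and}\qquad\ep_h=0\mbox{ on }Z(U).
$$
The set $U$ contains $S_1(R_0F_{h-1})$ and every $S_1(R_0F^j_{h-1})$. On the above event, Lemma~\ref{lem:ins}
therefore lets us replace $R^*$ by $R$ in the last step defining $F_h$ and $F^j_h$, without changing the maximisers.
The resulting profiles agree on $U$ with $\widetilde F$ and $\widetilde F^j$ respectively. Hence
$\Delta=\widetilde\Delta$ on this event. Together with \eqref{eq:Delta}, this yields
$$
|a_h|\leq K\pp(\mathcal E)+O(q^{-40}),\qquad|a_h-a_{h-1}|\leq Kq^{-1}\pp(\mathcal E)+O(q^{-40}).
$$

{\it (d) The event $\mathcal E$.} It remains to show that $\pp(\mathcal E)\leq Kr^{-1/2}$. We may assume
$r\geq\ell^3$. Let $s=i-1-h$, $\rho=s/\sqrt q$ and $s'=\lfloor s/100\rfloor$. For a given $u\leq2m$, each of the
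following fails with probability at most $e^{-c\rho}$, for an absolute constant $c>0$.
\begin{itemize}
\item $B_h(u)-B_{i-1}(u)\geq3\rho/4$. By Lemma~\ref{lem:burke} and induction on the rows, the left side is a sum of
$s$ independent copies of $\zeta_1$. Its mean is $\rho$, and Chernoff's bound applies.
\item $B_{i-1}(u')-B_{i-1}(u)\leq\rho/4$ for all $u'\in[u,u+s']$. These differences are all bounded by one sum of
$s'$ independent copies of $\zeta_1$, whose mean is at most $\rho/100$.
\item Every path from $(h,u)$ to a point $(i-1,u')$ with $u'\leq u+s'$ collects less than $\rho/2$. Indeed, with
$k=\lceil\rho/2\rceil$, the expected number of chains of $k$ ones in this rectangle, strictly increasing in both
coordinates, is $\binom sk\binom{s'}kp^k\leq(4e^2/100)^k\leq2^{-k}$.
\end{itemize}
Outside a negligible event, all three hold for every $u\leq2m$. A path from $(h,u)$ through $(i-1,u')$ with
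$u'\leq u+s'$ then has reward less than $B_{i-1}(u)+3\rho/4\leq B_h(u)$, so it is not optimal. Thus
$\Sigma_h(u)\subset(u+s',\infty)$, and $\mathcal E$ implies ${\rm diam}\,U>s'$. Lemma~\ref{lem:cover} with
$L=\lfloor s'/2\rfloor\geq L_0$ gives $\pp(\mathcal E)\leq Kr^{-1/2}$. This proves \eqref{eq:claim}. \qed

\step{Final bound}
Summing \eqref{eq:onerow} and using Proposition~\ref{prop:cancel}, we get
$$
\ee M(F_m)-\ee M(F_0)=m\sqrt p+O(mKq^{-5/4}).
$$
For any profile, $|M(F)-\max F|\leq\max_{u\leq2m}|B(u)|$. As $B$ is centered, this has expectation $O(\sqrt m)$ by
Doob's inequality. Since $\max F_0=0$, $\max F_m=W_m$ and $m=q^3$,
$$
\ee W_m/m=q^{-1/2}+O(Kq^{-5/4}).
$$
Theorem~\ref{theo:main} follows from \eqref{eq:rate} with $n=m$. \qed

\section{Proof of Theorem \ref{theo:LD}}\label{sec:LD}

We repeat the replacement of one row for exponential moments. Proposition~\ref{prop:cancel} is not needed. All
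estimates are uniform for $\theta$ in a fixed compact subset of $(0,\infty)$.

\step{Choice of the walk}
Let $z=e^\theta$, and define $\lambda\in(1,z)$, $b$ and $\beta$ by
$$
\log\lambda=2\arsinh\big(\sqrt p\,\sinh(\theta/2)\big),\qquad
b=\frac{z(\lambda-1)}{\lambda(z-1)},\qquad\beta=\frac{\lambda-1}{\lambda z-1}.
$$
Both $b$ and $\beta$ are of order $q^{-1/2}$. Direct computation gives
$$
\ee z^{\zeta_1}=\lambda,\qquad\ee z^{-\xi_1}=\frac1\lambda,\qquad
\frac{b\beta}{1-b+b\beta}=\frac{z(\lambda-1)^2}{\lambda(z-1)^2}=p .
$$
So \eqref{eq:par} holds and $\ee e^{\theta B(1)}=1$. Hence Lemmas~\ref{lem:burke}, \ref{lem:cover} and
\ref{lem:ins} and the bound \eqref{eq:Z} are available. Moreover,
\begin{equation}\label{eq:Phi}
e^{\theta\max F}\leq\Phi(F)\leq(2m+1)e^{\theta\max F}.
\end{equation}

\step{Exponential moments}
Fix a text and a tame profile $F$, and let $\ep$ be as in Lemma~\ref{lem:ins2}. Put $G=R_0F$ and $\Pi=\Pi(F)$. By
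\eqref{eq:order}, $M(R^*_\ep F)-M(G)$ and $M(R_\eta F)-M(G)$ take values in $\{0,1\}$. Let $\pi^*$ and $\pi$ be their
conditional means given the walk. Using \eqref{eq:exact} for the second identity, we have
$$
\ee\Phi(R^*_\ep F)=\Phi(G)\Big(1+(z-1)\int\pi^*d\qq_G\Big),\qquad
\lambda\Phi(F)=\Phi(G)\Big(1+(z-1)\int\pi\,d\qq_G\Big).
$$
By \eqref{eq:hit} and Lemma~\ref{lem:ins},
$$
p|\Pi|-p\,\tau(\Pi)\leq\pi^*\leq p|\Pi|+p|Z(S_1(G))|,\qquad p|\Pi|-p^2|\Pi|^2\leq\pi\leq p|\Pi| .
$$
Lemma~\ref{lem:cover} and \eqref{eq:Z} show that $\int(\pi^*-\pi)\,d\qq_G$ is at most $K/q$ for every text, and at
least $-K/q$ for every regular text. So the ratio $\ee\Phi(R^*_\ep F)/(\lambda\Phi(F))$ is at most $e^{K/q}$ in the
first case, and at least $e^{-K/q}$ in the second. Given the text, the rows $\ep_i$ are independent. Iterating and
using \eqref{eq:Phi}, we find
\begin{equation}\label{eq:quenched}
\begin{aligned}
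m^{-1}\log\ee_Te^{\theta W_m}&\leq\log\lambda+K/q&&\mbox{for every text }T,\\
m^{-1}\log\ee_Te^{\theta W_m}&\geq\log\lambda-K/q&&\mbox{for every regular text }T.
\end{aligned}
\end{equation}
The regular texts have probability at least $1/2$. Averaging over $T$ and applying \eqref{eq:block} gives
\begin{equation}\label{eq:Lambda}
\Lambda(\theta)=\log\lambda+O(K/q)=\frac{2\sinh(\theta/2)}{\sqrt q}+O(K/q).
\end{equation}

\step{Convex duality}
By \eqref{eq:cut}, the quantity $\min_u\{-\log\pp(Y_n(u)\geq y)\}$ is subadditive in $(n,y)$. It differs from
$-\log\pp(W_n\geq y)$ by at most $\log(2n+1)$. Hence
$$
I(w)=-\lim_{n\to\infty}n^{-1}\log\pp(W_n\geq wn),\qquad0\leq w<1,
$$
exists. It is nondecreasing, bounded by $\log q$ and midpoint convex, hence convex. Splitting the range of $W_n/n$
into short intervals shows that $\Lambda(\theta)=\sup_{0\leq w<1}(\theta w-I(w))$ for all $\theta\geq0$, with
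$\Lambda(0)=0$. At each $w\in(0,1)$, the function $I$ has a supporting line of nonnegative slope. Therefore
$$
\sqrt q\,I(x/\sqrt q)=\sup_{\theta\geq0}\big(\theta x-\sqrt q\,\Lambda(\theta)\big).
$$
The function $\theta x-2\sinh(\theta/2)$ is strictly concave on $[0,\infty)$, with maximum $J(x)$ at
$\theta_x=2\arcosh x$. By \eqref{eq:Lambda}, the concave function $\theta x-\sqrt q\,\Lambda(\theta)$ is within
$Kq^{-1/2}$ of it for $\theta_x/2\leq\theta\leq2\theta_x$. For large $q$, the supremum is thus attained in this range
and equals $J(x)+O(Kq^{-1/2})$. This is \eqref{eq:LD1}.

\step{Arbitrary texts}
By \eqref{eq:cut}, the sequence $A^*_n=\sup_T\sum_u\ee_Te^{\theta Y_n(u)}$ is submultiplicative. It satisfies
$$
\sup_T\ee_Te^{\theta W_n}\leq A^*_n\leq(2n+1+1/\theta)\sup_T\ee_Te^{\theta W_n}.
$$
The first line of \eqref{eq:quenched} then gives
$\limsup_nn^{-1}\log\sup_T\ee_Te^{\theta W_n}\leq\log\lambda+K/q$. Markov's inequality with $\theta=\theta_x$ yields
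\eqref{eq:LD2}. \qed

\section{Concluding remarks}\label{sec:rem}

Our results concern large $q$, and they do not determine $\alpha_q$ for any given alphabet. The formula
$1-1/\sqrt q$ should not be expected to be an identity. Indeed, $\alpha_2$ is at most the edit distance constant for
binary words of equal length. The $99.9\%$ Monte Carlo confidence interval for that constant in \cite{BS} lies below
$0.289$, whereas $1-1/\sqrt2>0.292$.

We do not know the true order of the error in Theorem~\ref{theo:main}. All contributions to \eqref{eq:onerow} are
$O(Kq^{-3/2})$, except the one treated in Proposition~\ref{prop:cancel}. There we did not use the fact that, even on
$\mathcal E$, erasing a given column should rarely change the maximisers. This suggests, but does not prove, that the
true order is $q^{-3/2}$.

\end{document}
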